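\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dbar}{\overline{\mathbf{d}}}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\VW}{V\!\!W}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Et}{Et}
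\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wel}{Wel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Welschinger--Witt invariants via good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14N35, 11E04; Secondary 14N10, 14P99.}
\keywords{Quadratic Gromov--Witten invariants, Welschinger invariants, Witt invariants, good reduction}

\begin{abstract}
Brugallé, Rau and Wickelgren proved that the quadratic Gromov--Witten invariants of the plane blown up in at most three geometric points are given by a universal formula in Welschinger invariants. Their proof rests on a tropical correspondence theorem and on a quadratic Abramovich--Bertram formula. We give a short proof that uses neither. We let conjugate points collide, show that the curves being counted have good reduction at every prime, including $2$ and $3$, and conclude from $\W(\Z)=\Z$. The same argument covers four points, that is, del Pezzo surfaces of degree $5$.
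\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a new proof that, on del Pezzo surfaces of large degree, real counts of rational curves determine the corresponding counts over other fields. Let $X$ be a del Pezzo blow-up of the plane, let $D$ be a divisor class, and put $n_0=-K_X\cdot D-1$. Finitely many rational curves of class $D$ pass through $n_0$ general points. Over $\R$, Welschinger \cite{Wel} attached signs to the real curves so that their sum $\Wel_X(D;s)$ depends on the points only through the number $s$ of conjugate pairs. Over a field $K$ of characteristic other than $2$ and $3$, Kass, Levine, Solomon and Wickelgren \cite{Lev,KLSW1,KLSW2} replaced the signs by quadratic forms. The sum is then a class $Q_{X,D,K}(A_0)$ in the Witt ring $\W(K)$, the \emph{quadratic Gromov--Witten invariant}. It depends on the points only through their étale algebra $A_0$.

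Brugallé, Rau and Wickelgren \cite{BRW} discovered how to recover the second count from the first, using Serre's theory of Witt invariants \cite{GMS}. Write $\E_\delta=K[x]/(x^2-\delta)$. There is a unique Witt invariant $\beta_i$ of étale algebras of given degree whose value on $\E_{\delta_1}\times\dots\times\E_{\delta_m}$, with one more factor $K$ in odd degree, is the $i$-th elementary symmetric function of the trace forms $\Tr\E_{\delta_j}=\lra{2,2\delta_j}$. An invariant of tuples $(A_0,\dots,A_r)$ is \emph{$\beta$-integral} if it is a $\Z$-linear combination of products $\beta_{i_0}(A_0)\cdots\beta_{i_r}(A_r)$. For instance, \cite{BRW} finds that the count of rational plane quartics is $8\beta_1+2\beta_2+\beta_3$.

For the general statement, fix $\n=(n_1,\dots,n_r)\in\N^r$ and $\dbar=(d_0,\dots,d_r)\in\N^{r+1}$ with
\[
|\n|=n_1+\dots+n_r\le4,\qquad n_0=3d_0-n_1d_1-\dots-n_rd_r-1\ge0 .
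\]
Given étale algebras $A_i$ of degree $n_i$, a \emph{surface of type $(A_1,\dots,A_r)$} is a del Pezzo surface $X$ obtained by blowing up $\P^2$ along disjoint subschemes $\Spec A_1,\dots,\Spec A_r$. We always let $D$ be the class on $X$ of degree $d_0$ and multiplicity $d_i$ along $\Spec A_i$.

\begin{theorem}\label{thm:main}
There is a unique $\beta$-integral invariant $\VW_{\n,\dbar}$ such that
\begin{equation}\label{eq:real}
\VW_{\n,\dbar}(\C^{s}\times\R^{n_0-2s},A_1,\dots,A_r)=\Wel_X(D;s)\in\W(\R)=\Z
\end{equation}
for all $0\le s\le n_0/2$ and all real surfaces $X$ of type $(A_1,\dots,A_r)$. If $X$ is a surface of type $(A_1,\dots,A_r)$ over a perfect field $k$ of characteristic other than $2$ and $3$, then
\[
Q_{X,D,K}(A_0)=\VW_{\n,\dbar}(A_0,A_1\otimes K,\dots,A_r\otimes K)
\]
for every field extension $K/k$ and every étale $K$-algebra $A_0$ of degree $n_0$.
\end{theorem}

The invariant $\VW_{\n,\dbar}$ is the \emph{Welschinger--Witt invariant} of \cite{BRW}. For $|\n|\le3$, Theorem~\ref{thm:main} is the main result of that paper \cite[Theorem 6.1]{BRW}, and $r=0$ is the case of $\P^2$ \cite[Theorem 1.1]{BRW}. The case $|\n|=4$ is part of \cite[Conjecture 1.2]{BRW}, and we know of no earlier proof of it. The conjecture also concerns $|\n|=5,6$, which we do not treat. A computation on cubic surfaces for split $A_0$ is announced in \cite{BW}.

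The proof in \cite{BRW}, the only one known to us, first constructs $\VW_{\n,\dbar}$ from the real Abramovich--Bertram formula \cite{Bru}. It then reduces to toric surfaces by the quadratic Abramovich--Bertram formula of Brugallé and Wickelgren \cite{BW}. Finally it applies the tropical correspondence theorem and the floor diagrams of Jaramillo Puentes, Markwig, Pauli and Röhrle \cite{JMPR}, and rewrites the multiplicity of each diagram to see that the sum is $\beta$-integral. We use none of these results, and no result of \cite{BRW}. Apart from standard facts on Witt rings, étale covers and stable maps, we need only the theorem that defines $Q$ and the theorems of Serre that define the $\beta_i$.

As in \cite{BRW}, the point is to show that the coefficients of $Q$ in the $\beta$-basis, which lie in $\W(\Q)$, are integers. We do this without computing them, in three steps.
\begin{enumerate}
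\item We group all the points, blown up or interpolated, into pairs, and let each pair collide modulo a prime $p$. A dimension count on a single toric surface describes the limit curves.
\item We record on each curve the preimages $Z^+$ and $Z^-$ of the two points of each pair. With this extra data, the curves and their nodes form finite étale covers across the collision.
\item Conjugation exchanges $Z^+$ and $Z^-$. The leading coefficient of $Q$ comes from the free orbits of these involutions, and is represented by a form that is unimodular at $p$. Since $p$ is arbitrary, it is an integer.
\end{enumerate}

Several of the ideas have earlier sources. The reduction to multiquadratic algebras and to $\beta$-integrality is that of \cite{BRW}, whose authors also control ramification at primes $p\ge5$ and ask whether this can be done at $2$ and $3$. Bachmann and Wickelgren \cite{BaW} used forms over $\Z$ and $\Z[1/2]$ to determine Euler numbers from real and complex counts. The collision is a plane model of the degeneration of Abramovich--Bertram \cite{AB} and Vakil \cite{Vak}, whose Galois twists are studied in \cite{Bru,BW}; for interpolated points it appears in \cite{Wel}. Positive characteristic is reached by lifting, as in \cite{KLSW2,BRW}.

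\subsection*{Plan of the paper}
Section~\ref{sec:witt} gives a criterion for $\beta$-integrality, and Section~\ref{sec:Q} recalls the definition of $Q$. Steps (1) and (2) occupy Section~\ref{sec:good}. Section~\ref{sec:proof} carries out step (3) and proves Theorem~\ref{thm:main}.

\section{Witt invariants and $\beta$-integrality}\label{sec:witt}

\subsection{Witt rings}
A form is a symmetric bilinear form on a finite projective module. It is unimodular if it identifies the module with its dual. We take Witt rings only of rings containing $1/2$, and use the following classical facts; see \cite[Chapters VI and IX]{Lam}.
\begin{enumerate}
\item[(W1)] A Witt class over a regular local ring that vanishes over the fraction field also vanishes over the residue field. (For a discrete valuation ring, apply the first residue homomorphism. In general, induct on the dimension.)
\item[(W2)] The map $\W(K)\to\W(K(t))$ is injective, and $\W(K((t)))$ is a free $\W(K)$-module with basis $\lra1,\lra t$.
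\item[(W3)] A class in $\W(\Q)$ lies in $\Z=\Z\lra1$ if its second residue at every odd prime vanishes and its determinant has even $2$-adic valuation \cite[Theorem VI.4.1]{Lam}.
\end{enumerate}
We need the equality $\W(\Z)=\Z$ in the following form.

\begin{lemma}\label{lem:WZ}
Let $c\in\W(\Q)$ and let $\underline x$ be a finite set of variables. Suppose that, for every prime $p$, the image of $c$ in $\W(\Q(\underline x))$ comes from a unimodular form over $\Z[\underline x]_{(p)}$. Then $c\in\Z$.
\end{lemma}

\begin{proof}
The ring $\Z[\underline x]_{(p)}$ is a discrete valuation ring with uniformizer $p$. For $p$ odd, the second residue of $c$ therefore vanishes in $\W(\FF_p(\underline x))$, hence in $\W(\FF_p)$ by (W2). For $p=2$, the determinant of $c$ is a unit times a square in $\Q(\underline x)$, so its valuation is even. Now apply (W3).
\end{proof}

\subsection{A criterion for $\beta$-integrality}
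Let $k$ be a field of characteristic not $2$, and let $\Phi$ be a functor from field extensions of $k$ to sets. A \emph{Witt invariant} of $\Phi$ over $k$ is a natural transformation $\Phi\to\W$. Let $\Et_n(K)$ be the set of isomorphism classes of étale $K$-algebras of degree $n$. An algebra is \emph{multiquadratic} if it is a product of algebras of degree at most $2$. For a family $(\delta_j)$ and a set of indices $I$ we write $\delta_I=\prod_{j\in I}\delta_j$.

\begin{theorem}[{Serre \cite[Theorems 27.15 and 29.1]{GMS}}]\label{thm:serre}
\leavevmode
\begin{enumerate}
\item The Witt invariants over $k$ of finite families $(\delta_j)_{j\in J}$ in $K^*/K^{*2}$ form a free $\W(k)$-module with basis $\lra{\delta_I}$, $I\subset J$.
\item A Witt invariant of $\Et_n$ over $k$ that vanishes on all multiquadratic algebras is zero.
\end{enumerate}
\end{theorem}

Since $k$ is arbitrary, (2) extends to $\Et_{n_0}\times\dots\times\Et_{n_r}$, one variable at a time.

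We recall why the $\beta_i$ exist. For $A=\E_{\delta_1}\times\dots\times\E_{\delta_m}\times K^\epsilon$ with $\epsilon\in\{0,1\}$, we have
\[
\prod_{j}\bigl(1+\lra{2\delta_j}z\bigr)=(1+z)^{-\epsilon}\bigl(1+\lra2z\bigr)^{-m}\sum_i\bigl({\textstyle\bigwedge^i}\Tr A\bigr)z^i .
\]
So the elementary symmetric functions of the $\lra{2\delta_j}$, and hence those of the forms $t_j=\lra2+\lra{2\delta_j}$, are universal $\Z[\lra2]$-linear combinations of exterior powers of $\Tr A$. These combinations define $\beta_i(A)$ for étale algebras over any ring containing $1/2$, compatibly with base change.

A \emph{pattern} is a finite set $J=J_0\sqcup\dots\sqcup J_r$ with $2|J_i|\le n_i$. Given $\delta=(\delta_j)_{j\in J}$, let $A(\delta)$ be the tuple of the algebras $A_i=K^{n_i-2|J_i|}\times\prod_{j\in J_i}\E_{\delta_j}$. If $\alpha$ is a Witt invariant of $\Et_{n_0}\times\dots\times\Et_{n_r}$ over $\Q$, then
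\begin{equation}\label{eq:expansion}
\alpha(A(\delta))=\sum_{I\subset J}a_I\lra{\delta_I}
\end{equation}
for unique $a_I\in\W(\Q)$. We call $c_J=\lra{2^{|J|}}a_J$ the \emph{leading coefficient} of $\alpha$ on $J$. The products $t_I$ form a second basis, triangular with respect to the first, and $c_J$ is the coefficient of $t_J$ in that basis.

\begin{lemma}\label{lem:criterion}
If $c_J\in\Z$ for every pattern $J$, then $\alpha$ is $\beta$-integral.
\end{lemma}

\begin{proof}
Take a pattern $J'$ with $|J'_i|=\lfloor n_i/2\rfloor$, and write $\alpha(A(\delta))=\sum_{I\subset J'}b_It_I$. For $J\subset J'$, set $\delta_j=1$ for all $j\notin J$. Then $t_j=\lra{2,2}=2$ for these $j$, so $c_J=\sum_{I\supset J}2^{|I|-|J|}b_I$. By descending induction all $b_I$ are integers. By symmetry $b_I$ depends only on the numbers $|I\cap J'_i|$. Thus $\alpha$ agrees with a $\beta$-integral invariant on multiquadratic algebras, and therefore everywhere.
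\end{proof}

\section{Quadratic Gromov--Witten invariants}\label{sec:Q}

A \emph{tower} over a ring $\Lambda$ is a pair of finite étale maps $N\to B\to\Spec\Lambda$. The trace form of $N/B$ induces a form on the invertible $\cO(B)$-module $\det_{\cO(B)}\cO(N)$. Composing with the trace of $B/\Lambda$ gives a form $q(N/B)$ over $\Lambda$, compatible with isomorphisms and base change. If both covers are split, $q(N/B)$ has an orthonormal basis
\begin{equation}\label{eq:basis}
e_b=\bigwedge_{a\in N_b}1_a,\qquad b\in B,
\end{equation}
where $1_a$ is the idempotent of $a$ and each fibre $N_b$ has been ordered. In particular $q(N/B)$ is always unimodular, even if $2$ is not invertible.

Let $X$ be a surface of type $(A_1,\dots,A_r)$ over a field $K$ of characteristic other than $2$ and $3$, and let $A_0\in\Et_{n_0}(K)$. Call a configuration $\PP\colon\Spec A_0\hookrightarrow X$ \emph{regular} if, over $\overline K$, every genus $0$ stable map of class $D$ with marked points mapping to $\PP$ is an immersion of $\P^1$, birational onto a nodal curve. These maps then form a scheme $B$, and the ordered pairs of distinct branches at their nodes form a scheme $N$ over $B$.

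This is a tower, and it remains one in families. Indeed, suppose that $X$ and $\PP$ are defined over a Noetherian local ring and that $\PP$ is regular on the closed fibre. The stable maps through $\PP$ form a proper stack \cite[Theorem 2.8]{AO}. Being a nodal immersion is an open condition, so $\PP$ is regular on every fibre. The normal bundle $\cO(n_0-1)$, twisted down by the $n_0$ marked points, has no cohomology, so $B$ is étale. Finally $N$ is proper over $B$ because the maps are immersions, and étale because the branches are transverse.

We write $q(\PP)=q(N/B)$. Over $K$, this is the sum over the curves $b$ of $\Tr_{K(b)/K}\lra{w_b}$, where $w_b$ is the discriminant of $N_b$. Up to squares, $w_b$ is the product over the nodes of the norm of the discriminant of the two tangent directions, which is the weight used in \cite{KLSW2}.

Configurations are points of the smooth rational variety $\Res_{A_0/K}X$. By definition, $Q_{X,D,K}(A_0)$ is the class in $\W(K)$ whose image over the function field of this variety is $q(\PP)$, for $\PP$ the generic configuration; the latter form is the generic value of the $\A^1$-degree of the evaluation map. The class is unique by (W2). The definition rests on the following theorem.

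\begin{theorem}[{\cite[Corollary 3.15]{KLSW1}, \cite[Theorems 1--3]{KLSW2}}]\label{thm:KLSW}
Suppose that $K$ is perfect. The regular configurations contain a dense open subset of $X^{n_0}$, and the class $Q_{X,D,K}(A_0)$ exists for every $A_0$. For $K=\R$ and $A_0=\C^s\times\R^{n_0-2s}$, its signature is $\Wel_X(D;s)$.
\end{theorem}

If $D$ is not effective, or is a proper multiple of a $(-1)$-curve, no curve passes through general points and the invariants are zero. The definition was extended to imperfect extensions of the ground field in \cite[Section 5.1]{BRW}. We will use the existence of $Q$ only in characteristic $0$.

\begin{lemma}\label{lem:invariant}
In characteristic $0$, we have $Q_{X,D,K}(A_0)=q(\PP)$ for every regular $\PP$. This class depends only on $(A_0,\dots,A_r)$, and defines a Witt invariant $Q$ of $\Et_{n_0}\times\dots\times\Et_{n_r}$ over $\Q$.
\end{lemma}

\begin{proof}
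The first claim is (W1) for the local ring of $\Res_{A_0/K}X$ at $\PP$. Regular configurations exist since $K$ is infinite, so $Q_{X,D,K}$ commutes with field extensions. Surfaces of every type exist: place the points on a smooth conic. Given two surfaces of the same type, add general rational points to both centres until they have degree $4$. Over $\overline K$ a unique projective transformation matches the two labelled quadruples. By uniqueness it is defined over $K$, so the two pairs $(X,D)$ are isomorphic.
\end{proof}

\section{Good reduction}\label{sec:good}

\subsection{Rational curves on a toric surface}
Let $k_0$ be a field of any characteristic. Take a triangle of lines $\ell_0,\ell_1,\ell_2$ in $\P^2_{k_0}$ and put $P_j=\ell_0\cap\ell_j$ for $j=1,2$. Blow up each $P_j$, and then the point of its exceptional curve given by the direction of $\ell_j$. The result is a toric surface $T$ with $K_T^2=5$. Over $P_j$ lie a $(-2)$-curve $R_j$ and a $(-1)$-curve $E_j$. The boundary $\partial T$ is anticanonical, and its components have the following rays.
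\[
\begin{array}{ccccccc}
\ell_0&R_1&E_1&\ell_1&\ell_2&E_2&R_2\\ \hline
(-1,-1)&(0,-1)&(1,-1)&(1,0)&(0,1)&(-1,1)&(-1,0)
\end{array}
\]
The class $-K_T$ has degree $0$ on $R_1$ and $R_2$, and degree $1$ on the other five.

We work over a large algebraically closed extension of $k_0$, and write $\td$ for the transcendence degree over $k_0$ of the field of definition of an object. Call an integral curve meeting the torus \emph{transverse} if its normalization is an immersion that pulls $\partial T$ back to a reduced divisor, its singular points lie in the torus, and any two branches at a singular point have distinct tangents.

The next lemma uses the usual parametrization of rational curves in a torus. Its second assertion can fail on other toric surfaces in positive characteristic \cite{Tyo}.

\begin{lemma}\label{lem:toric}
Let $C\subset T$ be an integral rational curve meeting the torus, and put $e=-K_T\cdot C$. Then $\td(C)\le e-1$. If equality holds, $C$ is transverse.
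\end{lemma}

\begin{proof}
Let $\nu\colon\P^1\to T$ be the normalization composed with a generic automorphism of $\P^1$, so that $\td(\nu)=\td(C)+3$. Write $\nu^*\partial T=a_1+\dots+a_e$ with $a_i\in\A^1$, and let $v_i\in\Z^2$ be the ray of the component that contributes $a_i$. Comparing divisors of characters gives $\sum v_i=0$ and
\[
\nu(z)=c\prod_{i=1}^e(z-a_i)^{v_i}
\]
for some $c$ in the torus. Hence $\td(\nu)\le e+2$, which is the inequality.

Suppose that equality holds. Then the $a_i$ are algebraically independent, so $\nu^*\partial T$ is reduced. If $e\le4$, the Hodge index theorem gives $2p_a(C)-2=C^2-e\le e^2/5-e<0$. So $C$ is smooth and we are done. Assume from now on that $e\ge5$.

The $v_i$ are not all parallel, since otherwise $\nu$ would factor through a rational function of degree $e/2>1$. As they sum to zero, they cannot all lie in $\{(-1,-1),\pm(1,-1)\}$. So one of them is $\pm(1,0)$ or $\pm(0,1)$, and it forms a basis of $\Z^2$ with any ray not parallel to it. Thus the $v_i$ span $k_0^2$.

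The map $\nu$ is an immersion at the $a_i$. If its derivative vanished at another point $z\in\A^1$, then $\sum v_i/(z-a_i)=0$. These are two independent linear equations in the $1/(z-a_i)$, so $\td(a_1,\dots,a_e)\le1+(e-2)$, which is false. Vanishing at $\infty$ would give $\sum a_iv_i=0$, which is also false. So $\nu$ is an immersion.

Immersions $\P^1\to T$ of anticanonical degree $e$ have normal bundle $\cO(e-2)$, and form a smooth scheme of dimension $e+2$. Send an immersion with two distinct marked points $a,b$ to its two tangent directions, a point of the sixfold $\P(T_T)\times\P(T_T)$. This map is smooth. Indeed, since $e-2\ge3$, a normal vector field can have arbitrary $1$-jets at $a$ and $b$, and moving $a$ and $b$ supplies the two remaining directions. The pairs of tangent directions that are equal, or are based at the same point of $\partial T$, have codimension $3$. Their preimage therefore has dimension at most $(e+4)-3<\td(\nu)$. So $\nu$ has no such pair, and $C$ is transverse.
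\end{proof}

By a \emph{tangent vector} we mean a nonreduced subscheme of length $2$.

\begin{lemma}\label{lem:limit}
Let $\Xi$ be a disjoint union of points and tangent vectors in the torus, of total length $n\ge1$, whose coordinates and slopes are algebraically independent over $k_0$. Let $\Delta\supset\Xi$ be an effective divisor on $T$ with rational components and $-K_T\cdot\Delta=n+1$. Then $\Delta=C+k_1R_1+k_2R_2$ with $C$ a transverse curve and $k_1,k_2\ge0$.
\end{lemma}

\begin{proof}
Let $C$ be an integral curve such that $C\cap\Xi$ consists of $a$ reduced points and $b$ tangent vectors. The points of $C$ form a one-dimensional family, and so do the tangent vectors contained in $C$, since $C$ has finitely many singular points. Hence $2a+3b\le\td(C)+a+b$, that is, $\length(C\cap\Xi)\le\td(C)$.

Write $\Delta=\Delta_0+C_1+\dots+C_l$, where $\Delta_0$ is supported on $\partial T$ and the $C_i$ are integral curves meeting the torus, possibly repeated. Since $\Xi$ is curvilinear and contained in $\sum C_i$, Lemma~\ref{lem:toric} gives
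\[
n\le\sum_i\length(C_i\cap\Xi)\le\sum_i\td(C_i)\le\sum_i(-K_T\cdot C_i-1)=n+1-l+K_T\cdot\Delta_0 .
\]
Here $l\ge1$ and $K_T\cdot\Delta_0\le0$, so all inequalities are equalities. Thus $l=1$, the divisor $\Delta_0$ is supported on $R_1\cup R_2$, and $C_1$ is transverse.
\end{proof}

\subsection{Colliding pairs of points}

\begin{setting}\label{setting}
Assume $n_0\ge1$, and put $d=d_0$ and $h=2+\lceil n_0/2\rceil$. Fix a pattern $J$ and a prime $p$. Consider the regular local rings
\[
R=\Z[x_j,y_j,\lambda_j:1\le j\le h]_{(p)},\qquad S=R[[s_1,\dots,s_h]].
\]
In $\A^2_S\subset\P^2_S$ we have the lines and points
\[
\ell_j:\ y-y_j=\lambda_j(x-x_j),\qquad \ell_j^\pm:\ x=x_j\pm s_j,\qquad P_j^\pm=\ell_j\cap\ell_j^\pm .
\]
On the closed fibre, $P_j^+$ and $P_j^-$ become a single point $P_j$.

For each $i\ge1$, give the label $i$ to $n_i$ of the four points $P_1^\pm,P_2^\pm$. Give the label $0$ to $n_0$ of the points $P_j^\pm$ with $j\ge3$. Each point gets at most one label. We do this, and identify $J$ with a subset of $\{1,\dots,h\}$, in such a way that $P_j^+$ and $P_j^-$ both have label $i$ when $j\in J_i$. The multiplicity $\mu_j^\pm$ of $P_j^\pm$ is $d_i$ for label $i\ge1$, is $1$ for label $0$, and is $0$ for an unlabelled point. Thus
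\[
\sum_j(\mu_j^++\mu_j^-)=3d-1 .
\]

Over the generic point $\eta$ of $\Spec S$, the coordinates of the $P_j^\pm$ are algebraically independent over $\Q$. Blowing up the points with positive labels therefore gives a del Pezzo surface $X$, on which the points with label $0$ form a regular configuration $\PP$. Let $N_\eta\to B_\eta$ be its tower. For $j\in J$, let $\sigma_j$ be the automorphism $s_j\mapsto-s_j$ of $S$, which exchanges $P_j^+$ and $P_j^-$. The group $G\cong(\Z/2)^J$ generated by the $\sigma_j$ acts semilinearly on $(X,D,\PP)$, and hence on the tower.
\end{setting}

\begin{proposition}\label{prop:good}
The tower $N_\eta\to B_\eta$ extends to a $G$-equivariant tower $N\to B$ over $S$. The stabilizer of a geometric point $b$ of the closed fibre of $B$ is generated by some of the $\sigma_j$, and acts trivially on $N_b$.
\end{proposition}

\begin{proof}
\emph{Construction of $B$.}
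Let $\overline M$ be the stack of unmarked genus $0$ stable maps of degree $d$ to $\P^2_S$. It is proper over $S$ \cite[Theorem 2.8]{AO}. Let $M$ be the open subscheme of maps $u$ with smooth source that are birational onto their image. It is smooth over $S$ of relative dimension $3d-1$, because $H^1(u^*T_{\P^2})=0$. Let $H\to M$ parametrize effective divisors $Z_j^\pm$ of degrees $\mu_j^\pm$ on the source. This map is smooth and proper, so $H$ is smooth over $S$ of relative dimension $6d-2$. The scheme-theoretic inclusions
\begin{equation}\label{eq:incidence}
Z_j^\pm\subset u^{-1}(\ell_j^\pm),\qquad Z_j^++Z_j^-\subset u^{-1}(\ell_j)\qquad(1\le j\le h)
\end{equation}
define a closed subscheme $H'\subset H$, locally by $6d-2$ equations. They imply $Z_j^\pm\subset u^{-1}(P_j^\pm)$.

A curve in $B_\eta$ gives a point of $H'$. Its map $u$ is the projection to $\P^2$, and $Z_j^\pm$ is the pullback of the exceptional curve, the marked point, or empty, according to the label of $P_j^\pm$. This is injective on geometric points, so it embeds $B_\eta$ in $H'_\eta$. Let $B$ be the reduced closure of $B_\eta$ in $H'$.

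\smallskip
\emph{$B$ is proper.}
Let $u$ be a geometric point of the closed fibre of $\overline M$ that is a limit of curves of $B_\eta$, along a valuation ring dominating $S$. For $j=1,2$, blow up $\P^2_S$ along $P_j^+$, and then along $P_j^-$ viewed on the strict transform of $\ell_j$. Call this map $\pi$, and let $E_j^\pm$ be the total transforms of the exceptional divisors. The closed fibre is the surface $T$ over $k_0=\FF_p(x_j,y_j,\lambda_j:j\le2)$, and there $E_j^+=R_j+E_j$ and $E_j^-=E_j$. If $\Gamma$ is the image cycle of $u$, the divisor
\[
\Delta=\pi^*\Gamma-\sum_{j\le2}(\mu_j^+E_j^++\mu_j^-E_j^-)
\]
on $T$ is effective, being a limit of effective divisors. Its components are rational, and $-K_T\cdot\Delta=n_0+1$. For each $j\ge3$, it contains the limit of the subscheme $\mu_j^+P_j^++\mu_j^-P_j^-$ of $\ell_j$. By Lemma~\ref{lem:limit},
\begin{equation}\label{eq:Delta}
\Delta=C+k_1R_1+k_2R_2\qquad\text{with $C$ transverse.}
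\end{equation}

In particular $\Gamma=\pi_*C$ is integral, so exactly one component of the source of $u$ is not contracted. By stability there is no other, since a tree with several vertices has two leaves. Hence $u\in M$. The closure of the image of $B_\eta$ in $\overline M$ is proper over the local ring $S$, and its closed fibre lies in $M$. So all of it lies in $M$. As $H\to M$ is proper, $B$ is proper over $S$.

Note also that $u$ is an immersion. This is clear away from $P_1$ and $P_2$. Over these points it holds because the scheme $u^{-1}(P_j)$ is the pullback of $R_j+E_j$ to the normalization of $C$, which is reduced.

\smallskip
\emph{$B$ is étale.}
Let $b=(u,(Z_j^\pm))$ be a geometric point of the closed fibre of $B$. Since $u$ is an immersion, each $u^{-1}(P_j)$ is reduced, and so is each $Z_j^\pm$. Take a first-order deformation of $b$ in the closed fibre of $H'$, and let $\xi$ be its normal vector field along $u$. As $Z_j^\pm$ still maps to $P_j$, the field $\xi$ vanishes on $Z_j^\pm$.

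At a point of $Z_j^+\cap Z_j^-$ it vanishes twice. To see this, choose coordinates with $\ell_j=\{y=0\}$ and $\ell_j^\pm=\{x=0\}$. By \eqref{eq:incidence} the branch is tangent to $\ell_j$, so its deformation is a graph $y=f(x)+\varepsilon\xi(x)$. On this graph both divisors are given by $x=0$, and the second condition in \eqref{eq:incidence} says that $x^2$ divides $f+\varepsilon\xi$.

Thus $\xi$ vanishes on the divisor $\sum_j(Z_j^++Z_j^-)$, of degree $3d-1$. The normal bundle has degree $3d-2$, so $\xi=0$. Then $Z_j^\pm$ cannot move either, as it lies in the reduced finite scheme $u^{-1}(P_j)$. By the Jacobian criterion, $H'$ is étale over $S$ at $b$. By properness, the étale locus of $H'$ contains all of $B$. This locus is regular and $B$ is the closure of some of its generic points, so $B$ is a union of its connected components. Hence $B$ is finite étale over $S$.

\smallskip
\emph{The nodes.}
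Let $N$ be the $B$-scheme of ordered pairs $(a,a')$ of points of the source such that $u(a)=u(a')$, the two derivatives span the tangent plane, and no $Z_j^\pm$ contains both $a$ and $a'$. It is separated and of finite type over $B$, and étale by transversality. Put
\[
g=p_a(D)=\binom{d-1}2-\sum_{j\le2}\left[\binom{\mu_j^+}2+\binom{\mu_j^-}2\right].
\]
Over $\eta$, the scheme $N$ is the open part of $N_\eta$ given by the nodes off the exceptional curves. So its geometric fibres there have at most $2g$ points. We claim that $N_b$ has exactly $2g$ points, for $b$ as above.

For $j=1,2$, let $U_j=u^{-1}(P_j)$, and let $U'_j\subset U_j$ be the set of branches tangent to $\ell_j$. As $C$ is transverse, $|U_j|=C\cdot E_j^+$ and $|U_j'|=C\cdot E_j^-$. Both $R_1$ and $R_2$ are orthogonal to $E_j^++E_j^-$, so \eqref{eq:Delta} gives
\[
|U_j|+|U'_j|=\mu_j^++\mu_j^-=|Z_j^+\cup Z_j^-|+|Z_j^+\cap Z_j^-| .
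\]
The inclusions $Z_j^+\cup Z_j^-\subset U_j$ and $Z_j^+\cap Z_j^-\subset U'_j$ are therefore equalities. A pair in $U_j$ that is contained in neither $Z_j^+$ nor $Z_j^-$ thus avoids $U'_j$. Its branches meet $R_j$ at different points, so they have distinct tangents in the plane. By inclusion--exclusion, the number of such unordered pairs is
\[
\binom{|U_j|}2+\binom{|U'_j|}2-\binom{\mu_j^+}2-\binom{\mu_j^-}2 .
\]
Away from $P_1$ and $P_2$, all pairs of branches are transverse, and none is excluded since $\mu_j^\pm\le1$ for $j\ge3$. Their number is
\[
p_a(C)=\binom{d-1}2-\sum_{j\le2}\left[\binom{|U_j|}2+\binom{|U'_j|}2\right].
\]
The total is $g$, which proves the claim.

For a separated étale map of finite type, the number of points in a geometric fibre can only increase under generization, and the map is finite if this number is constant \cite[18.2.8, 18.2.9]{EGA}. So $N\to B$ is finite étale of degree $2g$, and its generic fibre is all of $N_\eta$.

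\smallskip
\emph{The group action.}
Let $\sigma_j$ act on $H$ by changing the sign of $s_j$ and exchanging $Z_j^+$ with $Z_j^-$. This extends the action on $B_\eta$, so it preserves $B$, and it lifts to $N$. On the closed fibre it changes neither $u$ nor $(a,a')$. Since $u$ has no automorphisms, a product $\sigma_I$ fixes $b$ exactly when $Z_j^+=Z_j^-$ for all $j\in I$, and it then fixes every point of $N_b$.
\end{proof}

\begin{example}
Take plane cubics and $J=\{j\}$. Of the twelve points in the closed fibre of $B$, ten are curves with a branch tangent to $\ell_j$ at $P_j$, and these are fixed by $\sigma_j$. The other two are the cubic with a node at $P_j$, with its branches labelled $Z_j^+$ and $Z_j^-$ in either order. In the proof below, this single free orbit gives the coefficient $1$ in $Q=\beta_1$.
\end{example}

\section{Del Pezzo surfaces of degree at least 5}\label{sec:proof}

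\subsection{Integrality}

\begin{proposition}\label{prop:integral}
The Witt invariant $Q$ over $\Q$ of Lemma~\ref{lem:invariant} is $\beta$-integral.
\end{proposition}

\begin{proof}
If $n_0=0$, then $D$ has degree $1$ in the anticanonical embedding. It is the class of a unique line if $D^2=-1$, and is not effective otherwise. So $Q$ is the constant $1$ or $0$.

Let $n_0\ge1$. By Lemma~\ref{lem:criterion}, it suffices to show that the leading coefficient $c_J$ of $Q$ on a pattern $J$ is an integer. Fix a prime $p$ and adopt Setting~\ref{setting}. Let $F=\Q(x_j,y_j,\lambda_j:j\le h)$ be the fraction field of $R$.

Let $N_0\to B_0$ be the restriction to $s_1=\dots=s_h=0$ of the tower of Proposition~\ref{prop:good}. Then $V=q(N_0/B_0)$ is a unimodular form over $R$, on which $G$ acts by isometries. Restriction is an equivalence between finite étale covers of $S=R[[s_1,\dots,s_h]]$ and of $R$ \cite[18.3.2]{EGA}. Applied to the tower and to the maps giving the action of $G$, it yields an equivariant isometry
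\[
q(N/B)\cong V\otimes_RS,
\]
where $G$ acts on both factors on the right.

Let $L=F((s_1))\cdots((s_h))$ and $K=L^G$. Thus $K$ is the iterated Laurent series field in which $s_j$ is replaced by $\delta_j=s_j^2$ for $j\in J$. The action of $G$ descends $(X,D,\PP)$ from $L$ to $K$, where the labelled points have the algebras $A(\delta)$. By Lemma~\ref{lem:invariant} and Galois descent, $Q(A(\delta))$ is the class of $(V\otimes_RL)^G$.

For $I\subset J$, let $V_I\subset V$ be the submodule on which $\sigma_j$ acts by $-1$ for $j\in I$ and by $+1$ for $j\in J\setminus I$. Over $F$, the form $V$ is the orthogonal sum of the $V_I$. So $(V\otimes_RL)^G$ is the orthogonal sum of the spaces $V_I\otimes_R s_IK$, and
\[
Q(A(\delta))=\sum_{I\subset J}\lra{\delta_I}\,[V_I\otimes_RK]\in\W(K).
\]
By (W2), the $\lra{\delta_I}$ are linearly independent over $\W(F)$. Comparing with \eqref{eq:expansion}, we obtain
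\begin{equation}\label{eq:leading}
c_J\otimes F=\lra{2^{-|J|}}\,[V_J\otimes_RF]\in\W(F).
\end{equation}

We claim that the form on $V_J$ is $2^{|J|}$ times a unimodular form over $R$. This can be checked over the strict henselization of $R$, which is faithfully flat and splits the tower. There $G$ permutes the orthonormal basis $e_b$ of \eqref{eq:basis} up to sign. If $b$ has a nontrivial stabilizer, then by Proposition~\ref{prop:good} some $\sigma_j$ fixes $b$ and every point of $N_b$, so it fixes $e_b$. The coefficient of $e_b$ in an element of $V_J$ is then its own negative, hence zero. Therefore $V_J$ has an orthogonal basis with one vector
\[
\sum_{I\subset J}(-1)^{|I|}\sigma_Ie_b
\]
for each free orbit $Gb$. Each of these vectors has square $2^{|J|}$, which proves the claim.

By \eqref{eq:leading}, the class $c_J\otimes F$ comes from a unimodular form over $R$. This holds for every prime $p$, so $c_J\in\Z$ by Lemma~\ref{lem:WZ}.
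\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:integral}, in characteristic $0$ the invariant $Q$ is an integer combination of products of the $\beta_i$. Let $\VW_{\n,\dbar}$ be this combination, which makes sense over any ring containing $1/2$. It satisfies \eqref{eq:real} by Theorem~\ref{thm:KLSW}. For uniqueness, put $m=\lfloor n/2\rfloor$ and note that
\[
\beta_i(\C^{m-t}\times\R^{n-2m+2t})=2^i\binom ti\qquad(0\le i,t\le m).
\]
This matrix is triangular with nonzero diagonal. A tensor product of such matrices is invertible over $\Q$, so \eqref{eq:real} determines the integer coefficients. This proves the theorem in characteristic $0$.

Now let $K$ have characteristic $p\ge5$. Let $K'$ be the function field of $\Res_{A_0/K}X_K$, and let $\PP$ be the generic configuration over $K'$, which is regular. By the definition of $Q$, we must show that
\begin{equation}\label{eq:charp}
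q(\PP)=\VW_{\n,\dbar}(A_0\otimes K',\dots,A_r\otimes K')\in\W(K').
\end{equation}
Let $\Lambda$ be a Cohen ring of $K'$, a complete discrete valuation ring of characteristic $0$ with residue field $K'$. The algebras $A_i\otimes K'$ lift to finite étale $\Lambda$-algebras $\widetilde A_i$. By smoothness and Hensel's lemma, we can lift first the centre of the blow-up and then $\PP$. We obtain a family of del Pezzo surfaces over $\Lambda$ with a configuration $\widetilde\PP$. As recalled in Section~\ref{sec:Q}, it is regular on the generic fibre too, and it defines a unimodular form $q(\widetilde\PP)$ over $\Lambda$. The class
\[
q(\widetilde\PP)-\VW_{\n,\dbar}(\widetilde A_0,\dots,\widetilde A_r)\in\W(\Lambda)
\]
vanishes over the fraction field, by Lemma~\ref{lem:invariant} and the case of characteristic $0$. By (W1) it vanishes over $K'$, which is \eqref{eq:charp}.\qed

\begin{thebibliography}{KLSW23b}

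\bibitem[AB01]{AB}
D.~Abramovich and A.~Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. \textbf{276} (2001), 83--88.

\bibitem[AO01]{AO}
D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. \textbf{276} (2001), 89--100.

\bibitem[BaW23]{BaW}
T.~Bachmann and K.~Wickelgren, \emph{Euler classes: six-functors formalism, dualities, integrality and linear subspaces of complete intersections}, J. Inst. Math. Jussieu \textbf{22} (2023), 681--746.

\bibitem[Bru20]{Bru}
E.~Brugallé, \emph{On the invariance of Welschinger invariants}, Algebra i Analiz \textbf{32} (2020).

\bibitem[BRW25]{BRW}
E.~Brugallé, J.~Rau and K.~Wickelgren, \emph{Welschinger--Witt invariants}, arXiv:2509.04172.

\bibitem[BW25]{BW}
E.~Brugallé and K.~Wickelgren, \emph{A quadratic Abramovich--Bertram formula}, arXiv:2506.17854.

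\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{Éléments de géométrie algébrique IV, quatrième partie}, Publ. Math. IHÉS \textbf{32} (1967).

\bibitem[GMS03]{GMS}
S.~Garibaldi, A.~Merkurjev and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem[JMPR25]{JMPR}
A.~Jaramillo Puentes, H.~Markwig, S.~Pauli and F.~Röhrle, \emph{Quadratically enriched plane curve counting via tropical geometry}, preprint, 2025.

\bibitem[KLSW23a]{KLSW1}
J.~L.~Kass, M.~Levine, J.~P.~Solomon and K.~Wickelgren, \emph{A relative orientation for the moduli space of stable maps to a del Pezzo surface}, arXiv:2307.01941.

\bibitem[KLSW23b]{KLSW2}
J.~L.~Kass, M.~Levine, J.~P.~Solomon and K.~Wickelgren, \emph{A quadratically enriched count of rational curves}, arXiv:2307.01936.

\bibitem[Lam05]{Lam}
T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.

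\bibitem[Lev18]{Lev}
M.~Levine, \emph{Toward an algebraic theory of Welschinger invariants}, preprint, 2018.

\bibitem[Tyo13]{Tyo}
I.~Tyomkin, \emph{On Zariski's theorem in positive characteristic}, J. Eur. Math. Soc. \textbf{15} (2013), 1783--1803.

\bibitem[Vak00]{Vak}
R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000), 53--84.

\bibitem[Wel05]{Wel}
J.-Y.~Welschinger, \emph{Invariants of real symplectic $4$-manifolds and lower bounds in real enumerative geometry}, Invent. Math. \textbf{162} (2005), 195--234.

\end{thebibliography}

\end{document}
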